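\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rqe}[theorem]{Remark}
\newcommand{\eq}{\mathrm{eq}}

\title{Existence of finite test-sets for pattern avoidance:\\ a compactness theorem for morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when finitely many words of a language suffice to test whether its image under a morphism avoids a pattern. Every language has such a test-set for uniform morphisms, for infix morphisms and for morphisms of bounded length ratio. For arbitrary morphisms, a power-free language has one for every pattern if and only if its letters occur with bounded gaps, and all languages over $n$ letters have one if and only if the pattern is unavoidable on $n-1$ letters. In particular, a single prefix of a uniformly recurrent word tests all its morphic images. For uniform morphisms the result extends to all first-order properties, fractional powers included.
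\end{abstract}

\section{Introduction}

Since Thue, words without repetitions have mostly been built by applying a morphism to words already known to be repetition-free (see \cite{Lot02} for a survey). One must then show that infinitely many images avoid the repetition. A \emph{test-set} is a set of words whose images settle this question for a whole class of morphisms at once.

The existence of finite test-sets has been studied one repetition at a time. For square-freeness, Crochemore \cite{Cro82} found one for uniform morphisms and one for all morphisms on three letters, and there is none on larger alphabets. For $k$-power-freeness with $k\ge3$, there is one on two letters \cite{Wla01,RW02} and none on three or more \cite{RW02}. Richomme and Wlazinski \cite{RW07} proved that there is one on every alphabet if only uniform morphisms are considered. Overlap-freeness behaves in the same way \cite{BS93,RW04}. Ochem \cite{Och06} treated synchronizing uniform morphisms and fractional exponents up to $2$. Finally, Currie \cite{Cur19} replaced the set of all square-free words by the factors of one infinite word. For two families of ternary words due to Thue, he showed that factors of length $7$ test the square-freeness of every image. He asked whether a constant of this kind exists for another square-free word.

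These proofs depend closely on the repetition and on the language under study. We show that existence depends on neither. For any pattern and any language, only one thing can prevent a finite test-set: the image of a long word may lie inside the image of a single letter. Once this is bounded, \emph{a finite test-set always exists} (Theorem~\ref{depth}). This is an analogue, for avoidance, of the compactness property conjectured by Ehrenfeucht for equality of morphisms \cite{AL85,Gub86}.

We deduce two exact criteria for arbitrary morphisms, one on the language (Theorem~\ref{gaps}) and one on the size of the alphabet (Theorem~\ref{alphabets}). With a logical version for uniform morphisms (Theorem~\ref{uniform}), they give the existence of all the test-sets listed above, and they answer Currie's question for every ternary square-free word.

Two ideas are borrowed. The role of images contained in other images was already recognized for squares \cite{Cro82,ER82}. Lemma~\ref{transfer} is a composition argument in the manner of Feferman and Vaught \cite{FV59}. The new point is Proposition~\ref{finite}: although there are infinitely many morphisms, their images can match one another in only finitely many ways. We stress that we prove existence. We bound the number of test words but not their lengths, so the explicit bounds of the papers above are not superseded.

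The results are stated in Section~\ref{results}. Section~\ref{tools} contains the tools and Section~\ref{proofs} the proofs.

\section{Notations and main definitions}

Throughout, $A$ is an alphabet with $n\ge2$ letters and a \emph{language} is a subset of $A^+$. We write $w[i]$ for the $i$th letter of $w$ and $w[i..j]$ for its factor from position $i$ to position $j$. A word is \emph{$K$-power-free} if it has no factor $y^K$ with $y\ne\varepsilon$.

Morphisms are defined on $A^*$, and their target alphabet is arbitrary. A morphism $f$ is \emph{non-erasing} if no $f(a)$ is empty, and \emph{uniform} if all the $f(a)$ have the same length. A non-erasing morphism is \emph{infix} if $f(a)$ is never a factor of $f(b)$ for letters $a\neq b$. Its \emph{length ratio} is $\max_a|f(a)|/\min_a|f(a)|$.

A \emph{pattern} is a non-empty word $p$ over an alphabet of variables. A word \emph{contains} $p$ if it has a factor $h(p)$ with $h$ non-erasing. We denote by $P$ a finite non-empty set of patterns. A word \emph{avoids} $P$ if it contains none of them. Thus $k$-power-free words are those avoiding $\{X^k\}$, and overlap-free words are those avoiding $\{XXX,XYXYX\}$. The set $P$ is \emph{unavoidable on $m$ letters} if only finitely many words over $m$ letters avoid it. Note that a word avoiding $P$ is $K$-power-free as soon as $K\geq|p|$ for some $p\in P$.

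\begin{definition}
Let $S$ be a language, $\Pi$ a property of words and $\mathcal F$ a class of morphisms. A subset $T$ of $S$ is a \emph{test-set of $S$ for $\Pi$ and $\mathcal F$} if, for every $f\in\mathcal F$, all words of $f(S)$ satisfy $\Pi$ whenever all words of $f(T)$ do.
\end{definition}

When $\Pi$ is ``to avoid $P$'', we speak of a test-set for $P$. Taking for $S$ all the words avoiding $P$ gives the usual test-sets for \emph{$P$-free morphisms}.

\begin{definition}
A non-erasing morphism $f$ has \emph{depth at most $R$ on a word $w$} if $|v|\le R$ whenever $v$ is a factor of $w$, $a$ is a letter of $w$, and $f(v)$ is a factor of $f(a)$. It has depth at most $R$ on a language if this holds on each of its words.
\end{definition}

A language $S$ has \emph{bounded gaps} if there is an integer $G$ such that each letter of each word $w\in S$ occurs in all factors of $w$ of length $G$.

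We also use first-order sentences whose variables range over the positions $1,\dots,|z|$ of a word $z$. Besides equality, we consider two signatures.
\begin{itemize}
\item The signature $(<,\eq)$, where $\eq(i,j,i',j')$ means that $i\le j$, $i'\le j'$ and $z[i..j]=z[i'..j']$. Avoiding $P$ is expressed by a sentence in this signature.
\item The signature $(<,+,\sim)$, where $+$ is the ternary relation $i+j=k$, and $i\sim j$ means $z[i]=z[j]$. The relation $\eq$ is definable in it.
\end{itemize}

\section{Main results}\label{results}

\begin{theorem}\label{depth}
For all $P$ and $R\geq1$, every language $S$ has a finite test-set for $P$ and the non-erasing morphisms of depth at most $R$ on $S$. Its cardinality is bounded in terms of $n$, $P$ and $R$ only.
\end{theorem}

Nothing is assumed about $S$, not even that it is recursive. Non-erasing uniform morphisms and infix morphisms have depth at most $1$, and a morphism of length ratio at most $R$ has depth at most $R$. Hence:

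\begin{cor}\label{classes}
For every $P$, every language has a finite test-set for uniform morphisms, one for infix morphisms, and one for morphisms of length ratio at most $R$.
\end{cor}

The next two theorems concern the class of all morphisms.

\begin{theorem}\label{gaps}
Let $S$ be a language.
\begin{enumerate}
\item If $S$ has bounded gaps, then for every $P$ it has a finite test-set for $P$ and all morphisms.
\item If $S$ does not have bounded gaps and its words are $K$-power-free, with $K\ge2$, then it has no finite test-set for $\{X^{K+1}\}$ and all morphisms.
\end{enumerate}
\end{theorem}

Applying the first part to the prefixes of an infinite word gives:

\begin{cor}\label{prefix}
Let $\mathbf x$ be an infinite word in which each letter occurs with bounded gaps, for instance a uniformly recurrent word or a ternary square-free word. For every $P$ there is a prefix $u$ of $\mathbf x$ such that, for every morphism $f$, the word $f(\mathbf x)$ avoids $P$ if and only if $f(u)$ does.
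\end{cor}

\begin{theorem}\label{alphabets}
The following are equivalent:
\begin{enumerate}
\item every language over $n$ letters has a finite test-set for $P$ and all morphisms;
\item $P$ is unavoidable on $n-1$ letters.
\end{enumerate}
\end{theorem}

Every pattern is unavoidable on one letter, so binary morphisms have finite test-sets for all patterns. Squares are unavoidable on two letters, whereas cubes and overlaps are not. This accounts for the alphabet sizes in the positive results of \cite{BS93,Cro82,RW02,Wla01}.

For uniform morphisms much more can be tested.

\begin{theorem}\label{uniform}
For every first-order sentence $\varphi$ in the signature $(<,+,\sim)$, every language has a finite test-set for $\varphi$ and all uniform morphisms.
\end{theorem}

For a rational $\beta>1$, having no factor of exponent $\ge\beta$ (or $>\beta$) is such a property. Indeed, if $\beta=a/b$ and the period is $bt+r$ with $0\le r<b$, the bound on the length reads $\ell\ge at+c$ for a constant $c$ depending on $r$. So, for any exponent $\alpha$ and any rational $\beta$, finitely many words test whether a uniform morphism maps $\alpha$-power-free words to $\beta$-power-free words. No synchronization hypothesis is needed.

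A fixed finite test-set can be checked in time polynomial in $\sum_a|f(a)|$. In particular:

\begin{cor}
Fix $A$ and $P$. There is a polynomial-time algorithm deciding whether a uniform or infix morphism on $A$ is $P$-free. If $P$ is unavoidable on $n-1$ letters, there is one for all morphisms on $A$.
\end{cor}

\section{Tools}\label{tools}

In this section morphisms are non-erasing. The image $f(w)$ is the product of the \emph{blocks} $f(w[1]),f(w[2]),\dots$ We denote by $\langle i,o\rangle$ the position in $f(w)$ of the $o$th letter of the $i$th block. The \emph{tag} of this position is the pair $(w[i],o)$.

\subsection{From the image back to the word}

Suppose that every word of a language $S$ is equipped with relations on its positions, one for each symbol of a fixed finite relational signature $\tau$. We assume that $\tau$ includes the order and, for each $a\in A$, the predicate $w[i]=a$.

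Consider a formula $\theta(x_1,\dots,x_m)$ about images, a morphism $f$, and tags $(a_1,o_1),\dots,(a_m,o_m)$. A $\tau$-formula $\theta'$ is a \emph{translation} of $\theta$ for these data if, for all $w\in S$ and all positions $i_1,\dots,i_m$ of $w$ with $w[i_j]=a_j$,
\[
f(w)\models\theta(\langle i_1,o_1\rangle,\dots,\langle i_m,o_m\rangle)
\iff w\models\theta'(i_1,\dots,i_m).
\]
The formula $\theta'$ may depend on $f$ and on the tags, but the relations on $w$ may not.

\begin{lemma}\label{transfer}
Assume that, for each $f\in\mathcal F$ and each choice of tags, every atomic formula has a quantifier-free translation. Then, for every sentence $\varphi$, the language $S$ has a finite test-set for $\varphi$ and $\mathcal F$. Its cardinality is bounded in terms of $\tau$ and $\varphi$ only.
\end{lemma}

\begin{proof}
By induction, every formula has translations of no greater quantifier rank. Boolean connectives are kept. The formula $\exists x\,\theta$ is translated by
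\[
\bigvee_{a\in A}\ \bigvee_{1\le o\le|f(a)|}\ \exists i\,\bigl(w[i]=a\ \wedge\ \theta'_{a,o}\bigr),
\]
where $\theta'_{a,o}$ is a translation of $\theta$ in which $x$ receives the tag $(a,o)$.

Let $r$ be the rank of $\varphi$. For each $f\in\mathcal F$ we get a $\tau$-sentence $\varphi_f$ of rank at most $r$ such that, for $w\in S$, $f(w)\models\varphi$ if and only if $w\models\varphi_f$. In a finite relational signature there are only finitely many sentences of rank at most $r$ up to logical equivalence \cite[Chapter~3]{Lib04}. For each of them that fails on some word of $S$, put one such word in $T$. If $\varphi$ fails on a word of $f(S)$, then $\varphi_f$ fails on a word of $S$, hence on a word of $T$. So $\varphi$ fails on a word of $f(T)$.
\end{proof}

Order and equality always have quantifier-free translations, since $\langle i,o\rangle<\langle i',o'\rangle$ means that $i<i'$, or that $i=i'$ and $o<o'$. The rest of the section deals with $\eq$.

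\subsection{Matches}

Fix integers $K\ge2$ and $R\ge1$, and let $f$ be a morphism such that every $f(a)$ is $K$-power-free.

A \emph{state} of $f$ is a quadruple $q=(a,o,b,o')$ with $f(a)[o]=f(b)[o']$. Given two states $q_1=(a_1,o_1,b_1,o_1')$ and $q_2=(a_2,o_2,b_2,o_2')$, let $E_f(q_1,q_2)$ be the set of pairs $(s,s')$ of non-empty words such that:
\begin{itemize}
\item $s$ starts with $a_1$ and ends with $a_2$, and $s'$ starts with $b_1$ and ends with $b_2$;
\item the factor of $f(s)$ from $\langle1,o_1\rangle$ to $\langle|s|,o_2\rangle$ is non-empty and equals the factor of $f(s')$ from $\langle1,o_1'\rangle$ to $\langle|s'|,o_2'\rangle$.
\end{itemize}
We call this situation a \emph{match}. At each letter of the common factor, the two tags form a state.

If $s$ ends with the first letter of $t$, let $s\circ t$ be the word obtained by merging these two letters. Matches can be glued:
\begin{equation}\label{glue}
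(s,s')\in E_f(q_1,q_2),\quad (t,t')\in E_f(q_2,q_3)
\quad\Longrightarrow\quad (s\circ t,\ s'\circ t')\in E_f(q_1,q_3).
\end{equation}

The number of states grows with the lengths of the images. We will see that a bounded number of them is enough to describe all matches.

\subsection{Large states}

\begin{definition}
A state $(a,o,b,o')$ is \emph{large} if $o=1$ or $o'=1$, and the following holds. When $f(a)$ and $f(b)$ are written one above the other with positions $o$ and $o'$ aligned, they agree on their whole overlap, and this overlap has length at least $\max(|f(a)|,|f(b)|)/(R+2)$.
\end{definition}

\begin{lemma}\label{few}
There are at most $N=n^2\bigl(2K(R+2)+1\bigr)$ large states.
\end{lemma}

\begin{proof}
Fix $a$ and $b$, and put $M=\max(|f(a)|,|f(b)|)$ and $\lambda=M/(R+2)$. A large state $(a,o,b,o')$ is determined by $\delta=o-o'$, and $-M<\delta<M$. It satisfies $f(a)[i+\delta]=f(b)[i]$ for all $i$ in the interval
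\[
I_\delta=[1,|f(b)|]\cap[1-\delta,|f(a)|-\delta],
\]
which has at least $\lambda$ elements.

Suppose that $\delta$ and $\delta+d$ both give large states, with $0<d<\lambda$. The interval $I_\delta\cap I_{\delta+d}$ has at least $\lambda-d$ elements, and $f(a)[i+\delta]=f(a)[i+\delta+d]$ on it. So $f(a)$ has a factor of period $d$ and length at least $\lambda$. As $f(a)$ is $K$-power-free, $d>\lambda/K$.

The values of $\delta$ are therefore more than $\lambda/K$ apart, and there are at most $2MK/\lambda+1=2K(R+2)+1$ of them.
\end{proof}

\subsection{Decomposition of a match}

Put $C=2n(R+1)+2$. A pair of words is \emph{short} if both have length at most $C$.

\begin{lemma}\label{decomp}
Let $s$ and $s'$ be factors of a word on which $f$ has depth at most $R$, with $(s,s')\in E_f(q,q')$. Then there are states $q=q_0,q_1,\dots,q_m=q'$, of which $q_1,\dots,q_{m-1}$ are large, such that $(s,s')$ is obtained by gluing short pairs taken successively in $E_f(q_0,q_1),\dots,E_f(q_{m-1},q_m)$.
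\end{lemma}

\begin{proof}
Let $z$ be the common factor. The boundaries of the blocks of $f(s)$ and of $f(s')$ cut $z$ into \emph{pieces}, which we number from left to right. Each piece lies in one block of each side.

A block $f(a)$ contains at most $R+2$ pieces. Indeed, apart from the first and the last, these pieces are whole consecutive blocks of the other side. They form a factor $f(v)$ of $f(a)$, and $|v|\le R$.

Call a piece \emph{marked} if it is the first one, the last one, or if the state at its first letter is large. We claim that every piece is at distance at most $n(R+1)$ from a marked piece.

Start from a piece and choose a block $B$ containing it. If $B$ does not lie entirely in $z$, it contains the first or the last piece, and we stop there. Otherwise move to a longest piece of $B$, which has length at least $|B|/(R+2)$. Let $B'$ be the block of the other side containing this piece. Since $B$ lies in $z$, the piece is the whole overlap of $B$ and $B'$. If $|B'|\le|B|$, the state at its first letter is large, and we stop. If $|B'|>|B|$, we repeat with $B'$ in place of $B$.

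The lengths of the blocks so visited increase strictly, and blocks have at most $n$ different lengths. So we stop after at most $n$ moves, each of at most $R+1$ pieces. This proves the claim.

Two consecutive marked pieces are thus at distance at most $2n(R+1)+1$. Split the match at each first letter of a piece where the state is large, keeping that letter in both adjacent parts. Each part meets at most $C$ pieces, hence at most $C$ blocks of each side.
\end{proof}

\begin{prop}\label{finite}
There is a finite set $\mathcal E$ of binary relations on $A^+$, depending only on $A$, $K$ and $R$, with the following property. Let $f$ be a non-erasing morphism such that every $f(a)$ is $K$-power-free, and let $q,q'$ be states of $f$. Then there is $E\in\mathcal E$ such that
\[
(s,s')\in E_f(q,q')\iff(s,s')\in E
\]
whenever $s$ and $s'$ are factors of a word on which $f$ has depth at most $R$.
\end{prop}

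\begin{proof}
Consider the directed graphs with at most $N+2$ vertices, two of them called $\mathit{in}$ and $\mathit{out}$, in which each edge carries a set of short pairs of words of $A^+$. Up to isomorphism there are finitely many. Such a graph defines a relation: the set of pairs obtained by following a non-empty path from $\mathit{in}$ to $\mathit{out}$, choosing a pair on each edge, and gluing these pairs when gluing is defined. Let $\mathcal E$ be the set of these relations.

Given $f$, $q$ and $q'$, take as vertices the large states, a new vertex $\mathit{in}$ standing for $q$, and a new vertex $\mathit{out}$ standing for $q'$. By Lemma~\ref{few} there are at most $N+2$ vertices. Put on the edge from $q_1$ to $q_2$ all the short pairs of $E_f(q_1,q_2)$. The relation $E$ defined by this graph is contained in $E_f(q,q')$ by (\ref{glue}). The converse, for the pairs in the statement, is Lemma~\ref{decomp}.
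\end{proof}

\section{Proofs of the theorems}\label{proofs}

\subsection{Bounded depth}

\begin{proof}[Proof of Theorem~\ref{depth}]
Choose $K\ge2$ with $K\geq|p|$ for some $p\in P$. The images of letters that do not occur in $S$ play no role, so we may replace each of them by a single letter.

Let $\mathcal F$ be the class of non-erasing morphisms of depth at most $R$ on $S$ for which every $f(a)$ is $K$-power-free. For each $E\in\mathcal E$, equip every word $w\in S$ with the relation
\[
\widehat E(i,j,i',j'):\qquad i\le j,\quad i'\le j',\quad (w[i..j],\,w[i'..j'])\in E .
\]
With the order and the letter predicates, this gives a finite signature $\tau$.

Let $f\in\mathcal F$, and give tags to the four variables of $\eq(x,y,x',y')$. If the tags of $x,x'$ or those of $y,y'$ do not form a state, the formula is false. Otherwise they form two states $q$ and $q'$. By Proposition~\ref{finite}, the formula is then translated by $\widehat E$ for some $E\in\mathcal E$. Lemma~\ref{transfer} now gives a finite test-set $T_1$ of $S$ for $P$ and $\mathcal F$.

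Let $T_0\subseteq S$ consist of at most $n$ words which together contain all the letters occurring in $S$. Let $f$ be non-erasing, of depth at most $R$ on $S$, and suppose that the words of $f(T_0\cup T_1)$ avoid $P$. Thanks to $T_0$, every $f(a)$ is $K$-power-free, so $f\in\mathcal F$. Thanks to $T_1$, the words of $f(S)$ avoid $P$.
\end{proof}

\begin{rqe}
Restricted to the class $\mathcal F$, this proof applies to every sentence in the signature $(<,\eq)$. Examples are being primitive, being unbordered, and having no square of period greater than a given constant.
\end{rqe}

\subsection{Arbitrary morphisms}

We first dispose of erasing morphisms. For $D\subseteq A$, let $\pi_D$ be the morphism that deletes the letters of $D$, and let $S_D=\pi_D(S)\setminus\{\varepsilon\}$. Every morphism can be written $g\circ\pi_D$ with $g$ non-erasing. Suppose that each $S_D$ has a finite test-set for $P$ and non-erasing morphisms. Choosing in $S$ a preimage of each of their words gives a finite test-set of $S$ for $P$ and all morphisms.

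\begin{proof}[Proof of Theorem~\ref{gaps}]
1. If $S$ has gaps bounded by $G$, so has each $S_D$. It is therefore enough to consider a non-erasing morphism $f$. Let $v$ be a factor of $w\in S$ and $a$ a letter of $w$, with $f(v)$ a factor of $f(a)$. If $|v|\ge G$, then $v$ contains $a$, and comparing lengths gives $v=a$. So $f$ has depth at most $G$ on $S$, and Theorem~\ref{depth} applies.

2. Let $T\subseteq S$ be finite and put $k=K+1$. As $S$ does not have bounded gaps, some word of $S$ contains a letter $c$ and a factor $u$ without $c$ which is longer than all words of $T$. Taking $u$ maximal, we may assume by symmetry that $uc$ is a factor of this word.

Let $\#$ and $\$$ be new letters. Define $f(a)=a$ for $a\ne c$, and
\[
f(c)=(\#u)^{k-1}\#\$ .
\]
This morphism is injective. Since $f(uc)=(u\#)^k\$$, some word of $f(S)$ contains a $k$-power. Suppose that $y^k$ is a factor of $f(w)$ with $w\in T$ and $y\neq\varepsilon$.

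\emph{Case 1: $y$ contains $\$$.} Then $y^k$ contains $\$\,y'^{\,k-1}$, where $y'$ is a conjugate of $y$ ending with $\$$. The letter $\$$ occurs only at the ends of blocks, so each copy of $y'$ is a product of blocks. By injectivity, $w$ contains a $K$-power, which is impossible.

\emph{Case 2: $y$ does not contain $\$$.} Then $y^k$ is a factor of $v(\#u)^{k-1}\#$ for some factor $v$ of $w$ without $c$. The words $u$ and $v$ are $K$-power-free, so $y$ contains $\#$. There are only $k$ occurrences of $\#$, so $y^k$ contains them all and $|y|=|u|+1$. But $|v|<|u|$, so $v(\#u)^{k-1}\#$ has fewer than $k(|u|+1)$ letters. This is again impossible.

Hence the words of $f(T)$ are $k$-power-free, and $T$ is not a test-set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alphabets}]
Suppose that $P$ is unavoidable on $n-1$ letters. It suffices to treat non-erasing morphisms, for an arbitrary language $S$. If some word of $S$ does not avoid $P$, neither does any of its images, and this word alone is a test-set. If all words of $S$ avoid $P$, their factors that miss a letter of $A$ have bounded length. Then $S$ has bounded gaps and Theorem~\ref{gaps} applies.

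Conversely, fix $c\in A$ and suppose that infinitely many words over $A\setminus\{c\}$ avoid $P$. The bi-infinite words over this alphabet that avoid $P$ form a non-empty subshift, which contains a uniformly recurrent word. Its left half $\xi$ is a left-infinite word that avoids $P$ and in which every factor occurs infinitely often. Put
\[
S=\{uc\mid u\text{ is a finite suffix of }\xi\}.
\]

Let $T\subseteq S$ be finite, and let $u$ be a non-empty suffix of $\xi$ such that all words of $T$ are suffixes of $uc$. An earlier occurrence of $u$ in $\xi$ gives a non-empty word $v$ such that $uv$ is a suffix of $\xi$. The word $uv$ avoids $P$, while high powers of $v$ do not. So there is a largest $m\ge1$ such that $uv^m$ avoids $P$.

Define $f(c)=v^m$, and $f(a)=a$ for $a\ne c$. The words of $f(T)$ are suffixes of $uv^m$, so they avoid $P$. But $uvc\in S$, and $f(uvc)=uv^{m+1}$ does not avoid $P$. Hence $T$ is not a test-set.
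\end{proof}

\subsection{Uniform morphisms}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Any single word tests the morphism that erases all letters. So let the images of the letters have a common length $L\ge1$. Then $\langle i,o\rangle=(i-1)L+o$.

Equip the words of $S$ with the order, the letter predicates, and the two relations $i+j=k$ and $i+j=k+1$. Once the tags $(a,o)$ and $(b,o')$ of $x$ and $y$ are fixed, the formula $x\sim y$ is the constant statement $f(a)[o]=f(b)[o']$. Next, $\langle i,o\rangle+\langle j,o'\rangle=\langle k,o''\rangle$ is equivalent to
\[
(i+j-k-1)L=o''-o-o'.
\]
The right-hand side lies strictly between $-2L$ and $L$. The formula is therefore translated by $i+j=k$ if that side is $-L$, by $i+j=k+1$ if it is $0$, and is false otherwise. Lemma~\ref{transfer} concludes.
\end{proof}

Unlike Theorem~\ref{depth}, this result does not extend to infix morphisms or to a bounded length ratio.

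\begin{example}
Let $S$ be the set of words over $\{0,1,2\}$ with no factor of exponent $\ge5/2$, and let us test the same property on images. Let $f_L$ map $0,1,2$ to words of lengths $L,L+1,L$, all the $3L+1$ letters being different. A repetition in $f_L(w)$ extends to whole blocks, so it comes from a repetition in $w$. Its exponent exceeds that of the latter by a factor of at most $1+1/L$. Hence any finite subset of $S$ passes the test when $L$ is large.

Now write the Thue--Morse word, which is overlap-free, over $\{0,1\}$ and over $\{0,2\}$. Take a long factor $x$ of the first, starting and ending with $1$. Take a factor $y$ of the second, starting and ending with $2$, with $|x|<|y|\le|x|+3$. A factor of $(xy)^2x$ with exponent greater than $2$ contains $12$ or $21$, and contains it again one period away. Its period is thus a multiple of $|xy|$, and so $(xy)^2x\in S$. But $|f_L(x)|-|f_L(y)|\ge|x|_1-3L$, where $|x|_1$ counts the letters $1$ of $x$. For $x$ long enough, $f_L((xy)^2x)$ has exponent at least $5/2$.
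\end{example}

\section{Conclusion}

The finite test-sets known for powers and overlaps are cases of one compactness property. For arbitrary morphisms, Theorems~\ref{gaps} and~\ref{alphabets} give its exact range.

What our proofs do not give is the length of the test words. No general procedure can provide it: applied to the identity morphism, a test-set decides whether $S$ itself avoids $P$, and this is undecidable for recursive languages. In particular cases it can be found. For instance, if $S$ is the set of prefixes of an automatic word, the test-set of Theorem~\ref{uniform} is computable, because the first-order theory of such a word with addition is decidable \cite{BHMV94}.

Two questions remain. Can the prefix in Corollary~\ref{prefix} be computed when $\mathbf x$ is a fixed point of a primitive morphism? When $S$ is the set of all words avoiding $P$, can the lengths in Theorem~\ref{depth} be bounded by a computable function of $R$? A positive answer to the second would make $P$-freeness decidable for all morphisms on $A$.

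\end{document}
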